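\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\PGD}{P_{\mathrm{GD}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\ddx}{\frac{\mathrm{d}}{\mathrm{d}x}}

\title{Elementary Proof of Mixing for the Critical Hardcore Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

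\begin{document}
\maketitle

\begin{abstract}
The hardcore model weights each independent set of a graph by a fugacity
$\lambda$ raised to its size. On graphs of maximum degree $\Delta$, sampling
from it turns from easy to hard at a threshold $\lambda_c(\Delta)$. Chen and
Jiang proved that, at the threshold itself, the Glauber dynamics on $n$ vertices
mixes in $O(n^{4+4/(\Delta-2)}\log\Delta)$ steps. We give a short proof of this
theorem from first principles. It consists of two inductions on the number of
vertices. One bounds influences by a single use of the AM--GM inequality. The
other proves a Poincar\'e inequality by differentiating its two sides in
$\lambda$. The only result on Markov chains that we quote is the textbook bound
on mixing time in terms of the spectral gap.
\end{abstract}

\section{Introduction}

The \emph{hardcore model} is a basic model of particles that exclude their
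neighbors. Let $\II(G)$ be the family of independent sets of a finite graph
$G=(V,E)$. At \emph{fugacity} $\lambda>0$, the \emph{Gibbs distribution} and the
\emph{partition function} are
\[
  \mu_{G,\lambda}(\sigma)=\frac{\lambda^{|\sigma|}}{Z_{G,\lambda}}
  \quad(\sigma\in\II(G)),
  \qquad
  Z_{G,\lambda}=\sum_{\sigma\in\II(G)}\lambda^{|\sigma|}.
\]

On graphs of maximum degree $\Delta\ge3$, the complexity of the model is governed
by $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$, the largest
fugacity at which the infinite $\Delta$-regular tree has just one Gibbs measure.
For fixed $\Delta$ and $\lambda$, approximate counting and sampling take
polynomial time below this value \cite{Wei06}. Above it they do not, unless
$\mathsf{NP}=\mathsf{RP}$ \cite{Sly10,SS12,GSV16}.

The standard sampler is the \emph{Glauber dynamics}. A step from $\sigma$ chooses
a uniform vertex $v$ and removes it from $\sigma$ if it is present. Then, if no
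neighbor of $v$ lies in $\sigma$, it inserts $v$ with probability
$\lambda/(1+\lambda)$. The transition matrix $\PGD$ is irreducible and reversible
with respect to $\mu_{G,\lambda}$. Its mixing time $\Tmix(\PGD)$ is the least
number of steps that brings every initial state within total variation distance
$1/4$ of $\mu_{G,\lambda}$.

Work based on \emph{spectral independence} \cite{ALO20} has shown that
$\Tmix=O(n\log n)$ at any fixed relative distance below the threshold
\cite{CLV21,CFYZ22,CE22}. Chen, Chen, Yin, and Zhang \cite{CCYZ24} gave the first
polynomial bound at the threshold, and Chen and Jiang \cite{CJ25} lowered its
exponent to $4+4/(\Delta-2)$. Polynomial mixing was then extended to other
critical antiferromagnetic two-spin systems \cite{CJMYZ26}. Recently Ju, Liu,
and Yin \cite{JLY26} obtained the stronger bound
$\tilde O(n(n/\Delta)^{1+1/(\Delta-2)})$. They combine a bound on the response of
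marginals to external fields, a refined subcritical covariance estimate, and a
log-Sobolev criterion of Miao and Yin.

This paper gives an elementary proof of the theorem of Chen and Jiang. It does
not recover the smaller exponent of \cite{JLY26}.

\begin{theorem}[{\cite[Theorem 1.1]{CJ25}}]\label{thm:main}
Let $G$ be a graph with $n$ vertices and maximum degree $\Delta\ge3$. At fugacity
$\lambda_c(\Delta)$, the Glauber dynamics on $G$ has
\[
  \Tmix(\PGD)=O\left(n^{4+\frac{4}{\Delta-2}}\log\Delta\right),
\]
where the implied constant is absolute.
\end{theorem}

The proof in \cite{CJ25} has two halves, and we replace both.

The first half bounds influences. It passes to the self-avoiding walk tree, and
quotes an earlier influence bound \cite{CLV23} to know that a supremum over trees
is finite. It then solves an optimization problem, treats the root separately,
and estimates the fixed point of the tree recursion. We use one induction on the
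graph itself, whose step is the AM--GM inequality for $\Delta$ numbers
(Section~\ref{sec:influence}).

The second half converts influences into mixing. It quotes from
\cite{CCYZ24,CE22} an analysis of the field dynamics by a localization process,
together with a separate mixing result at small fugacity. We observe instead
that, after a suitable normalization, the $\lambda$-derivative of the Dirichlet
form is a sum of Dirichlet forms of smaller graphs. The variance obeys the same
rule up to one term, which the influences control, and the two quantities agree
at $\lambda=0$. A second induction therefore compares them
(Section~\ref{sec:poincare}). No auxiliary chain or process is needed.

\begin{remark}[Origin of the ideas]
Deleting the neighbors of a vertex one at a time is Weitz's device \cite{Wei06},
and it was applied to influences in \cite{CLV23}. The constant in
Theorem~\ref{thm:influence} is due to \cite{CJ25}, as are the ideas of looking
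two levels down the recursion and of using AM--GM there. Our induction hypothesis
bounds the total influence of a vertex in terms of its marginal; compare the
control-function approach of \cite{CJMYZ26}, which gives tight bounds for general
antiferromagnetic two-spin systems. Inequality \eqref{eq:A-derivative} below is a
deterministic counterpart of the conservation of variance along the field
localization \cite{CFYZ21,CE22,CCYZ24}, and Lemma~\ref{lem:cs} is the usual step
from spectral independence to spectral stability in that theory. Starting from
fugacity zero parallels the limiting comparison of field dynamics with Glauber
dynamics in \cite{CCCYZ25}. The spectral gap criterion of that paper has a short
proof by the Bochner method \cite{GJMPPS26}, but on regular bipartite graphs it
stops at $\lambda=1/(\Delta-1)<\lambda_c(\Delta)$. What we contribute is the
pair of direct inductions.
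\end{remark}

\section{Preliminaries}

We identify an independent set with its indicator vector, and drop $\lambda$ from
subscripts when it is clear. Write $N[v]$ for the set consisting of $v$ and its
neighbors, and $G-S$ for the graph left after deleting the vertices of $S$.
Vectors indexed by the vertices of a subgraph are padded with zeros.

\subsection{Spectral independence}

\begin{definition}[Influence, \cite{ALO20}]
For $\sigma\sim\mu_G$ and $v\in V$, let
\[
  p_{G,v}=\Pr[v\in\sigma],
  \qquad
  \Psi_{G,v}=\E[\sigma\mid v\in\sigma]-\E[\sigma\mid v\notin\sigma]\in\R^V .
\]
The \emph{total influence} of $v$ is $\norm{\Psi_{G,v}}$.
\end{definition}

Given $v\notin\sigma$, the set $\sigma$ has law $\mu_{G-v}$. Given $v\in\sigma$,
the set $\sigma\setminus\{v\}$ has law $\mu_{G-N[v]}$. These two events have
probabilities
\begin{equation}\label{eq:marginal}
  1-p_{G,v}=\frac{Z_{G-v}}{Z_G},
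  \qquad
  p_{G,v}=\frac{\lambda Z_{G-N[v]}}{Z_G}.
\end{equation}
Influences enter the mixing argument only through the following lemma.

\begin{lemma}\label{lem:cs}
Suppose that $\norm{\Psi_{G,v}}\le K$ for all $v\in V$. Let $f:\II(G)\to\R$ and
put $a_v=\E[f\mid v\in\sigma]-\E f$. Then
$\sum_{v}p_{G,v}\,a_v^2\le K\Var f$.
\end{lemma}

\begin{proof}
Write $p_v=p_{G,v}$, $S=\sum_v p_va_v^2$ and $g=\sum_v a_v\sigma_v$. Since
$\Cov(f,\sigma_v)=p_va_v$, we have $\Cov(f,g)=S$. Since
$\Cov(\sigma_v,\sigma_u)=p_v(1-p_v)\Psi_{G,v}(u)$ and
$|a_ua_v|\le(a_u^2+a_v^2)/2$, we have
\[
  \Var g\le\sum_v a_v^2\sum_u|\Cov(\sigma_v,\sigma_u)|\le KS .
\]
Cauchy--Schwarz gives $S^2\le\Var f\cdot\Var g\le KS\Var f$.
\end{proof}

\subsection{Mixing via the spectral gap}

\begin{fact}[{\cite[Theorem 12.4 and Lemma 13.7]{LP17}}]\label{fact:gap}
Let $P$ be a finite irreducible chain that is reversible with respect to $\mu$
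and has nonnegative eigenvalues. Let
$\EE(f)=\frac12\sum_{\sigma,\tau}\mu(\sigma)P(\sigma,\tau)(f(\sigma)-f(\tau))^2$.
If $\Var_\mu f\le C\,\EE(f)$ for all $f$, then
$\Tmix(P)\le\lceil C\log(4/\min_\sigma\mu(\sigma))\rceil$.
\end{fact}

The matrix $\PGD$ is an average of conditional expectations, which are orthogonal
projections in $L^2(\mu_G)$, so its eigenvalues are nonnegative. For
$f:\II(G)\to\R$, we rescale the variance and the Dirichlet form as follows:
\begin{align}
  A_f(\lambda)&=\frac{Z_{G,\lambda}}{\lambda}\Var_{\mu_{G,\lambda}}f
   =\min_{c\in\R}\sum_{\sigma\in\II(G)}\lambda^{|\sigma|-1}(f(\sigma)-c)^2,
   \label{eq:A}\\
  D_f(\lambda)&=\sum_{\sigma\in\II(G)}\sum_{v\in\sigma}
   \lambda^{|\sigma|-1}\bigl(f(\sigma)-f(\sigma\setminus\{v\})\bigr)^2 .
   \label{eq:D}
\end{align}
Because $\PGD(\sigma,\sigma\setminus\{v\})=\frac1{n(1+\lambda)}$ for
$v\in\sigma$, we have $D_f=\frac{Z_G}{\lambda}\,n(1+\lambda)\,\EE(f)$. Hence
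\begin{equation}\label{eq:convert}
  A_f\le C D_f
  \quad\Longleftrightarrow\quad
  \Var f\le Cn(1+\lambda)\,\EE(f).
\end{equation}

\subsection{Parametrizing the fugacity}

Throughout, $\Delta\ge3$ and
\[
  d=\Delta-1,\qquad r=\frac{2d}{d-1}\le4,\qquad
  \rho=\frac{r\Delta}{d}=2+\frac4{\Delta-2},\qquad
  \lambda(x)=\frac{x}{(1-x)^{d+1}} .
\]
As $x$ increases from $0$ to $1/d$, the fugacity $\lambda(x)$ increases from $0$
to $\lambda_c=\lambda_c(\Delta)$. We use a dot for derivatives in $x$. For
$0<x\le1/d$,
\begin{equation}\label{eq:lambda}
  \frac{\dot\lambda(x)}{\lambda(x)}=\frac{1+dx}{x(1-x)}\le\frac rx,
  \qquad\text{and so}\qquad
  \lambda(x)\ge(dx)^r\lambda_c
\end{equation}
by integrating from $x$ to $1/d$. We also use that $(1-1/k)^k\ge1/4$ for
$k\ge2$. Since $1/\lambda_c=(d-1)(1-1/d)^d$, this gives
$1/\Delta\le\lambda_c\le4$.

\section{Poincar\'e Inequality below the Threshold}

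We prove two statements about subcritical fugacities. The first is used to prove
the second.

\begin{theorem}[Influence bound, \cite{CJ25}]\label{thm:influence}
Let $G$ have maximum degree at most $\Delta$, and let $\lambda=\lambda(x)$ with
$0<x<1/d$. Every vertex $v$ satisfies
\[
  \norm{\Psi_{G,v}}\le1+\frac{\Delta x}{1-dx}.
\]
\end{theorem}

\begin{theorem}[Variance bound]\label{thm:poincare}
Let $G$ have maximum degree at most $\Delta$, and let $\lambda=\lambda(x)$ with
$0<x<1/d$. Every $f:\II(G)\to\R$ satisfies
\[
  (1-dx)^\rho A_f(\lambda)\le D_f(\lambda).
\]
\end{theorem}

To reach the threshold, we stop at relative distance about $1/n$ from it, where
all weights differ from the critical ones by a bounded factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x=(1-1/n)/d$ and $\lambda=\lambda(x)$. By \eqref{eq:lambda},
$(\lambda_c/\lambda)^n\le(1-1/n)^{-4n}\le256$. So passing from $\lambda$ to
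$\lambda_c$ multiplies each term of \eqref{eq:A} by at most $256$, and it does
not decrease any term of \eqref{eq:D}. Theorem~\ref{thm:poincare} now yields
\[
  A_f(\lambda_c)\le256\,A_f(\lambda)\le256\,n^\rho D_f(\lambda)
  \le256\,n^\rho D_f(\lambda_c).
\]
By \eqref{eq:convert} and $\lambda_c\le4$, the critical chain satisfies
$\Var f\le1280\,n^{1+\rho}\EE(f)$ for all $f$. Every independent set has weight
at least $\Delta^{-n}$, and $Z_{G,\lambda_c}\le(1+\lambda_c)^n\le5^n$.
Fact~\ref{fact:gap} therefore gives
\[
  \Tmix(\PGD)\le\left\lceil1280\,n^{1+\rho}\log\bigl(4(5\Delta)^n\bigr)\right\rceil
  =O\left(n^{4+\frac4{\Delta-2}}\log\Delta\right).\qedhere
\]
\end{proof}

\begin{remark}
The subcritical bound \cite[Theorem 3.1]{CJ25} also follows in full. If
$\lambda(x)=(1-\delta)\lambda_c$, then $x$ is the fixed point called $\hat x$
there. By \eqref{eq:lambda} and Bernoulli's inequality,
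$1-\delta\ge1-r(1-dx)$, that is, $1-dx\ge\delta/r$. The bound in
Theorem~\ref{thm:influence} is thus $\frac{1+x}{1-dx}\le\rho/\delta$. It holds
under every pinning, since pinning leaves a hardcore model on an induced
subgraph.
\end{remark}

\subsection{Influence bound}\label{sec:influence}

\begin{proof}[Proof of Theorem~\ref{thm:influence}]
Let $b=x/(1-dx)$, so that $1+db=1/(1-dx)$. We show by induction on $|V|$ that a
vertex $v$ of degree $k$, with $p=p_{G,v}$ and $\Psi=\Psi_{G,v}$, satisfies
\[
  \text{(a)}\quad\norm{\Psi}\le1+kb,
  \qquad\qquad
  \text{(b)}\quad p\norm{\Psi}\le b\quad\text{if }k\le d .
\]
The theorem follows from (a).

Let $u_1,\dots,u_k$ be the neighbors of $v$, and let
$G_i=G-\{v,u_1,\dots,u_{i-1}\}$. Thus $G_1=G-v$, $G_{i+1}=G_i-u_i$ and
$G_{k+1}=G-N[v]$. Put $p_i=p_{G_i,u_i}$ and $\Psi_i=\Psi_{G_i,u_i}$, and let
$m_i\in\R^V$ be the mean of $\mu_{G_i}$. Conditioning on $u_i$ shows that
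$m_i=m_{i+1}+p_i\Psi_i$, and \eqref{eq:marginal} gives
$Z_{G_{i+1}}/Z_{G_i}=1-p_i$. With $e_v$ the unit vector at $v$, telescoping
yields
\begin{equation}\label{eq:recursion}
  \Psi=e_v+m_{k+1}-m_1=e_v-\sum_{i=1}^kp_i\Psi_i,
  \qquad
  \frac p{1-p}=\lambda\frac{Z_{G_{k+1}}}{Z_{G_1}}=\lambda\prod_{i=1}^k(1-p_i).
\end{equation}
As $v$ has been deleted, $u_i$ has degree at most $d$ in $G_i$. So the induction
hypothesis gives both $p_i\norm{\Psi_i}\le b$ and $\norm{\Psi_i}\le1/(1-dx)$.
(When $k=0$, and in particular when $|V|=1$, no hypothesis is needed.) The first
of these bounds and \eqref{eq:recursion} prove (a).

For (b), assume $k\le d$ and set $p_i=0$ for $k<i\le d$. By
\eqref{eq:recursion}, the $d+1$ positive numbers
\[
  1-p_1,\quad\dots,\quad1-p_d,\quad\frac{x(1-p)}p
\]
have product $x/\lambda=(1-x)^{d+1}$. By AM--GM their sum is at least
$(d+1)(1-x)$, which rearranges to
\[
  1-dx+\sum_ip_i\le\frac xp .
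\]
Using \eqref{eq:recursion} and $\norm{\Psi_i}\le1/(1-dx)$, we conclude that
\[
  p\norm{\Psi}\le p\left(1+\frac{\sum_ip_i}{1-dx}\right)
  =p\cdot\frac{1-dx+\sum_ip_i}{1-dx}\le\frac x{1-dx}=b.\qedhere
\]
\end{proof}

\subsection{Variance bound}\label{sec:poincare}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
We use induction on $|V|$, for all $x$ and $f$ at once. If $V$ is empty, both
sides vanish. Otherwise, for $u\in V$ let $G_u=G-N[u]$ and define
$f_u:\II(G_u)\to\R$ by $f_u(\tau)=f(\tau\cup\{u\})$. The quantities $A_{f_u}$
and $D_{f_u}$ refer to the graph $G_u$. Primes denote derivatives in $\lambda$.

Differentiating \eqref{eq:D} produces a factor $|\sigma|-1$, which counts the
vertices $u\in\sigma\setminus\{v\}$. Substituting $\sigma=\tau\cup\{u\}$, we get
\begin{equation}\label{eq:D-derivative}
  D_f'=\sum_{u\in V}D_{f_u}.
\end{equation}

Next, $\lambda A_f=\sum_\sigma\lambda^{|\sigma|}(f(\sigma)-c)^2$, where
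$c=c(\lambda)$ is the mean of $f$ under $\mu_{G,\lambda}$. In the derivative, the
term containing $c'$ vanishes because
$\sum_\sigma\lambda^{|\sigma|}(f(\sigma)-c)=0$. The other term has a factor
$|\sigma|$, which counts the vertices $u\in\sigma$. With
$a_u=\E_{\mu_{G_u}}f_u-c$ as in Lemma~\ref{lem:cs}, this gives
\begin{align*}
  A_f+\lambda A_f'
  &=\sum_{u}\sum_{\tau\in\II(G_u)}\lambda^{|\tau|}(f_u(\tau)-c)^2
   =\sum_uZ_{G_u}\left(\Var_{\mu_{G_u}}f_u+a_u^2\right)\\
  &=\lambda\sum_uA_{f_u}+\frac{Z_G}\lambda\sum_up_{G,u}\,a_u^2,
\end{align*}
where the last step uses \eqref{eq:marginal}. By Lemma~\ref{lem:cs} and
Theorem~\ref{thm:influence}, the final term is at most
$\bigl(1+\frac{\Delta x}{1-dx}\bigr)A_f$. Therefore
\begin{equation}\label{eq:A-derivative}
  A_f'\le\sum_{u\in V}A_{f_u}+\frac{\Delta x}{1-dx}\cdot\frac{A_f}\lambda .
\end{equation}

The weight $w=(1-dx)^\rho$ absorbs the extra term, since \eqref{eq:lambda} gives
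\[
  \frac{\Delta x}{1-dx}\cdot\frac{\dot\lambda}\lambda
  \le\frac{r\Delta}{1-dx}=\frac{\rho d}{1-dx}=-\frac{\dot w}w .
\]
Apply \eqref{eq:A-derivative}, then the induction hypothesis for each $G_u$, and
then \eqref{eq:D-derivative}. As $A_f\ge0$ and $\dot\lambda>0$, we obtain
\[
  \ddx(wA_f)=\dot wA_f+w\dot\lambda A_f'
  \le\dot\lambda\sum_uwA_{f_u}
  \le\dot\lambda\sum_uD_{f_u}=\ddx D_f .
\]
So $D_f-wA_f$ is nondecreasing in $x$ on $(0,1/d)$. As $x\to0$, we have
$\lambda\to0$, $w\to1$, $Z_G\to1$, and
\[
  A_f=\frac1{2Z_G}\sum_{\sigma\ne\tau}\lambda^{|\sigma|+|\tau|-1}
  (f(\sigma)-f(\tau))^2
  \;\longrightarrow\;\sum_{v\in V}\bigl(f(\{v\})-f(\emptyset)\bigr)^2=D_f(0).
\]
Thus $D_f-wA_f$ tends to $0$ as $x\to0$, and hence is nonnegative on $(0,1/d)$.
\end{proof}

\end{document}
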